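\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\mO}{\textup{\texttt{(O)}}}
\newcommand{\mIm}{\textup{\texttt{(I-)}}}
\newcommand{\mIp}{\textup{\texttt{(I+)}}}
\newcommand{\mG}{\textup{\texttt{(G)}}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Graph algebras with gauge action and diagonal]{Geometric classification of graph algebras with gauge action and diagonal}
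\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eilers and Ruiz conjectured that Williams' theorem on conjugacy of shifts of finite type extends to all unital graph $C^*$-algebras: splittings should generate both isomorphism and stable isomorphism preserving the gauge action and the diagonal. We show that both conjectures fail, already for simple algebras of graphs with one infinite emitter. We then add one move and prove that with it both statements hold for all graphs with finitely many vertices.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Wil} Williams proved that two shifts of finite type are conjugate precisely when their graphs are connected by finitely many in- and out-splittings. Together with Franks' classification up to flow equivalence \cite{Fra}, this became the model for the geometric classification of graph $C^*$-algebras, where sinks and infinite emitters are allowed. S{\o}rensen \cite{Sor} listed moves that generate stable isomorphism of simple unital graph algebras, and found that a single infinite emitter makes the Cuntz splice superfluous. Simplicity was removed in \cite{ERRS}, and exact isomorphism was treated in \cite{AER}.

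To recover the dynamics from a graph algebra one must keep its gauge action and its diagonal. Carlsen and Rout \cite{CR} showed that, for finite graphs without sinks or sources, stable isomorphism preserving both is conjugacy, while isomorphism preserving both is eventual conjugacy. Williams' theorem describes the first relation by moves, and Brix \cite{Brix} described the second. Eilers and Ruiz \cite{ER} call these relations $\mathsf{011}$ and $\mathsf{111}$. They conjectured that on all graphs with finitely many vertices the first is generated by \mO{} and \mIm, and the second by \mO{} and \mIp, in the list below. Among other cases, they confirmed this for acyclic graphs, amplified graphs and certain graphs with one cycle.

In this paper we settle both conjectures. They are false: for every $m$ there are $m!$ graphs with simple algebras that are all $\mathsf{111}$-equivalent, although no two are connected by splittings (Theorem~\ref{necessary}). What is missing is exactly one kind of move. The complete list is:
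\begin{enumerate}
\item[\mO] Out-split a vertex,
\item[\mIm] In-split a regular vertex, with empty sets allowed,
\item[\mIp] Redistribute incoming edges among regular vertices with the same outgoing edges,
\item[\mG] Perform a graded splice at the infinite emitters (Definition~\ref{splice}).
\end{enumerate}
With \mG{} added, both conjectures hold for all graphs with finitely many vertices (Theorem~\ref{main}). So infinite emitters, which in \cite{Sor} remove the need for a splice, here create it. The other six relations of \cite{ER} are not considered.

That \mG{} preserves the algebra follows from Whitehead's lemma and an Eilenberg swindle. That it is needed is detected in $K_2(\Z[t]/(t^m))$. The idea of using $K_2$ for graphs without short cycles is Wagoner's \cite{Wag}, following the work of Kim and Roush \cite{KR} on Williams' problem. That \mG{} suffices rests on two arguments. One intersects two filtrations, as Bilich and Dor-On \cite{BD} do for Leavitt path algebras of finite graphs. The other is modelled on Stallings' graph of a subgroup of a free group \cite{Sta}.

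\section{Notation}

Graphs have finitely many vertices and countably many edges. We use the conventions of \cite{Sor}, so $s_e^*s_e=p_{r(e)}$, and the singular vertices are the sinks and the infinite emitters. The adjacency matrix of $E$ is $A_E$.

\begin{defi}
An edge is \emph{heavy} if infinitely many edges are parallel to it, and \emph{light} otherwise. For a singular vertex $z$ we put
\[
W(z)=\{v\mid A_E(z,v)=\infty\},\qquad w_z=\sum_{v\in W(z)}p_v .
\]
\end{defi}

\begin{nota}
The boundary path space $\partial E$ consists of the infinite paths and the finite paths ending at singular vertices. It is compact. The shift $\sigma$ deletes the first edge, and
\[
\cG_E=\{(x,m-n,y)\mid \sigma^mx=\sigma^ny\}
\]
is the graph groupoid, graded by the middle coordinate. We identify compact open subsets of $\partial E$ with diagonal projections, and compact open bisections with partial isometries. The length $|x|$ is the supremum of the degrees of the arrows with range $x$, so it depends only on the graded groupoid.

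We write $x\,Q_n\,y$ if $\sigma^jx=\sigma^jy$ for some $j\leq n$, and $Q_\infty=\bigcup_nQ_n$. The \emph{saturation} of a set is its saturation under $Q_\infty$.
\end{nota}

\begin{defi}
Let $\Lambda=\Z[t,t^{-1}]$. The $\Lambda$-module $K(E)$ is generated by the vertices, with relations $[v]=t\sum_{s(e)=v}[r(e)]$ for regular $v$. A \emph{figure} is a finite formal direct sum of terms $t^nZ$, with $Z\subseteq\partial E$ compact open. An \emph{equivalence} of figures is a bijection made from finitely many compact open bisections, where those going from $t^mZ$ to $t^nZ'$ have degree $m-n$.
\end{defi}

\begin{rema}\label{cancel}
The module $K(E)$ is the dimension group of the skew product of $\cG_E$ by its grading, which is an AF groupoid. Hence $K(E)$ is unperforated, its positive elements are the classes of figures, and figures with the same class are equivalent. We refer to the last fact as \emph{cancellation}.
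\end{rema}

\begin{defi}
Let $S$ be a finite set of edges containing the light ones. Out-split each infinite emitter so as to separate its edges in $S$ from the others, and delete the others. The resulting finite graph $E_S$ is a \emph{finite piece} of $E$.
\end{defi}

The algebra of $E_S$ is the subalgebra generated by the vertices and $S$. Its boundary path space is the closed set $X_S\subseteq\partial E$ of paths with all edges in $S$, its groupoid is $\cG_E|_{X_S}$, and $K(E_S)=K(E)$. If we keep the deleted edges and then completely out-split the regular vertices $n$ times, we get a \emph{block graph} of $E$. Any finitely many compact open sets are unions of vertices in some block graph.

\section{The moves}

The first three moves are taken from \cite{ER}, and go back to \cite{Wil,BP}.

\begin{defi}[Move \mO]
Partition the edges leaving a vertex $v$ into finitely many non-empty sets, at most one of them infinite. Replace $v$ by one vertex for each set, emitting that set, and copy every edge into $v$ to all the new vertices.
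\end{defi}

\begin{defi}[Move \mIm]
Partition the edges entering a regular vertex $v$ into finitely many sets, which may be empty. Replace $v$ by one vertex for each set, receiving that set, and let every new vertex emit a copy of each edge leaving $v$.
\end{defi}

\begin{defi}[Move \mIp]
Two graphs differ by \mIp{} if they arise from one graph by \mIm{} at the same vertex with the same number of sets. In terms of matrices: some set $I$ of regular vertices has identical rows in each of the two matrices, the columns outside $I$ agree, and the sums of the columns in $I$ agree.
\end{defi}

To describe the new move, call a vertex $a$ a \emph{feeder} of the infinite emitter $z$ if there is a path from $a$ to $z$ on which every vertex before $z$ emits exactly one edge. This path is unique, and we write $|a|$ for its length. In particular $z$ is a feeder of itself.

\begin{defi}[Move \mG]\label{splice}
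Let $U$ be a finite set, and give each $i\in U$ an infinite emitter $z(i)$ of $E$, its \emph{type}. Form a graph $F$ by replacing each feeder $a$ of $z$ by vertices $(a,0)$ and $(a,i)$, $z(i)=z$. We say that these lie \emph{above} $a$, and that any other vertex lies above itself. The edges of $F$ are as follows.
\begin{enumerate}[(i)]
\item If $a\to a'$ is the edge leaving a feeder with $|a|>0$, there is one edge $(a,i)\to(a',i)$ for each $i$, including $i=0$.
\item Any other edge $v\to v'$ gives one edge to each vertex above $v'$. It starts at $v$, or at $(v,0)$ if $v$ is an infinite emitter.
\item For $i\in U$, the vertex $(z(i),i)$ emits a finite number $r_i(v)\geq1$ of edges to each vertex $v$ above $W(z(i))$, and no other edges.
\end{enumerate}
Define a $U\times U$ matrix over $\Z[t]$ by
\[
T_{ij}=\sum_{a\text{ feeder of }z(j)}\big(r_i(a,j)-r_i(a,0)\big)\,t^{|a|+1},
\]
where $r_i=0$ away from the vertices above $W(z(i))$. If $\det(1-T)=1$, we call $F$ a \emph{graded splice} of $E$.
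\end{defi}

When $T=0$ this is an out-split at the feeders.

\begin{exam}\label{family}
Let $2\leq L\leq D$. The graph $E_{L,D}$ has vertices $0,\dots,D-1$, one edge $n\to n-1$ for each $n>0$, and infinitely many edges $0\to n$ for each $n\geq L-1$. Every vertex is a feeder of $0$.

Let $T$ have entries in $t^L\Z[t]$ of degree at most $D$, with $\det(1-T)=1$. Fix a large integer $C$. For $n\geq L-1$ put $r_i(n,0)=C$, and let $r_i(n,j)$ be $C$ plus the coefficient of $t^{n+1}$ in $T_{ij}$. This gives a graded splice $F_T$ with matrix $T$. It is strongly connected, has one singular vertex, and has no closed path shorter than $L$.
\end{exam}

\section{Equivalence relations}

\begin{defi}
We write $E\sim_{111}F$ if there is an isomorphism $C^*(E)\to C^*(F)$ that intertwines the gauge actions and maps the diagonal onto the diagonal. We write $E\sim_{011}F$ if there is such an isomorphism after tensoring with $(\mathcal K,\mathrm{id},c_0)$.
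\end{defi}

By \cite{CR}, $E\sim_{111}F$ if and only if $\cG_E\cong\cG_F$ as graded groupoids. Likewise $E\sim_{011}F$ if and only if this holds after taking the product with the full equivalence relation on $\N$, placed in degree zero.

\begin{defi}
The equivalence relation generated by \mO{} and \mIp{} is denoted $\sim_+$, and the one generated by \mO{} and \mIm{} is denoted $\sim_-$.
\end{defi}

\begin{rema}
It is shown in \cite{ER} that $\sim_+$ implies $\sim_{111}$ and that $\sim_-$ implies $\sim_{011}$. The conjectures are the converses. Clearly $\sim_+$ implies $\sim_-$.
\end{rema}

Our two main results are the following.

\begin{thm}\label{main}
On graphs with finitely many vertices,
\begin{enumerate}[(i)]
\item $\sim_{111}$ is generated by \mO, \mIp{} and \mG,
\item $\sim_{011}$ is generated by \mO, \mIm{} and \mG.
\end{enumerate}
In both cases one application of \mG{} is enough.
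\end{thm}

\begin{thm}\label{necessary}
For every $m\geq2$ there are $m!$ strongly connected graphs, each with exactly one infinite emitter, such that any two satisfy $E\sim_{111}F$ and no two satisfy $E\sim_-F$.
\end{thm}

We prove both in Section~\ref{sec:class}.

\section{Derived moves}

In this section we show that isomorphisms between finite pieces can always be realized by the old moves.

A \emph{decoration} $W$ of a finite graph $G$ assigns to each sink $z$ a compact open set $W_z\subseteq\partial G$, possibly empty. Out-split $G$ until these sets are unions of vertices, and add infinitely many edges from $z$ to each vertex in $W_z$. The result is well defined up to \mO, and we denote it by $(G,W)$. Every graph $E$ is related by \mO{} to $E_S$ decorated by the sets $w_z\cap X_S$.

\begin{prop}\label{finite}
Let $(G,W)$ and $(G',W')$ be decorated finite graphs. Suppose there is a graded isomorphism $\cG_G\cong\cG_{G'}$ under which $W_z$ and $W'_z$ have the same saturation for every sink $z$. Then $(G,W)\sim_+(G',W')$.
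\end{prop}

\begin{proof}
Identify the groupoids. We then have one space $X$ and two shifts $\sigma,\sigma'$ with the same domain. Let $\cP_n$ be the partition of $X$ according to the first $n$ edges in $G$, and let $C(\cP)$ denote the functions constant on the atoms of $\cP$. Primes will refer to $G'$.

Let $\tau$ be a local homeomorphism from the domain of $\sigma$ to $X$, and put $\tau_*f(y)=\sum_{\tau x=y}f(x)$. Let $\cP$ be a finite clopen partition with the sinks as atoms and $\tau_*C(\cP)\subseteq C(\cP)$, and let $V$ be a decoration by unions of atoms. The graph $\Gamma(\tau,\cP,V)$ has the atoms as vertices. It has $\tau_*1_C(y)$ edges from $C$ to the atom containing $y$, and infinitely many edges from $z$ to each atom in $V_z$. For large $n$, $\Gamma(\sigma,\cP_n,W)$ is $(G,W)$. We make two observations.

(a) \emph{If $\widetilde\cP$ refines $\cP$ and $\tau_*C(\widetilde\cP)\subseteq C(\cP)$, then $\Gamma(\tau,\widetilde\cP,V)$ arises from $\Gamma(\tau,\cP,V)$ by \mO.} Indeed, every intermediate partition satisfies the same condition, and dividing one atom is an out-split.

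For each compact open subrelation $Q$ of $Q_\infty$, choose a local homeomorphism $\rho_Q\colon X\to X$ that picks one point from each class. For large $n$ the relation $Q$ groups the atoms of $\cP_n$ into towers, identifying the atoms of a tower by bijections $\mu x\mapsto\nu x$, and $\rho_Q$ is given on each atom by such a bijection. Thus $(\rho_Q\sigma)_*C(\cP_{n+1})\subseteq C(\cP_n)$. By (a), the graph
\[
\Gamma_Q(W)=\Gamma(\rho_Q\sigma,\cP_n,\rho_QW)
\]
is independent of large $n$, up to \mO.

(b) \emph{If $Q\subseteq Q^+$ and $\sigma\times\sigma$ maps $Q^+$ into $Q$, then $\Gamma_Q(W)\sim_+\Gamma_{Q^+}(W)$.} Both $\rho_Q\sigma$ and $\rho_{Q^+}\sigma$ are constant on $Q^+$-classes. So in both graphs the atoms of a $Q^+$-tower have identical rows. The two maps take $Q^+$-related values, and the two decorations meet the same towers. So the sum of the columns of a tower is the same in both graphs. A tower with more than one atom consists of regular vertices. Changing the columns one tower at a time is therefore a sequence of \mIp{} moves.

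Applying (b) to $Q_0\subseteq Q_1\subseteq\cdots$ gives $(G,W)\sim_+\Gamma_{Q_n}(W)$ for all $n$. By compactness $\rho_{Q_n}(W_z\cup W_z')=\rho_{Q_n}W_z$ for large $n$. Hence we may replace $W_z$ by $W_z\cup W'_z$, and similarly $W'_z$. So assume that $W=W'$.

By compactness there is a $k$ such that $\sigma x$ and $\sigma'x$ are related by $Q=Q_k\cap Q_k'$ for all $x$. Induction on $n$ gives $Q_n\subseteq Q'_{n+k}$. For $b\geq k$, the map $\sigma\times\sigma$ sends $Q_k\cap Q'_{b+1}$ into $Q_k\cap Q'_b$. So (b) applies along
\[
Q_k=Q_k\cap Q'_{2k}\supseteq Q_k\cap Q'_{2k-1}\supseteq\dots\supseteq Q,
\]
and $(G,W)\sim_+\Gamma(\rho_Q\sigma,\cP_n,\rho_QW)$. By symmetry $(G',W)\sim_+\Gamma(\rho_Q\sigma',\cP'_n,\rho_QW)$.

Finally, $\rho_Q\sigma=\rho_Q\sigma'$. Call this map $\tau$. For all large $a$ and $b$, the operator $\tau_*$ maps $C(\cP_{a+1})\cap C(\cP'_{b+1})$ into $C(\cP_a)\cap C(\cP'_b)$. We can pass from $C(\cP_n)$ to $C(\cP'_n)$ through these intersections, changing one index by one at each step. By (a) each step is realized by \mO.
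\end{proof}

Call $E$ and $F$ \emph{finitely isomorphic} if they have finite pieces whose graded groupoids are isomorphic by an isomorphism preserving the sets $w_z$.

\begin{cor}\label{finiso}
Finitely isomorphic graphs satisfy $E\sim_+F$. \qed
\end{cor}

\section{Invariance of the graded splice}

It is convenient to describe \mG{} by generators and relations. Let $A=C^*(E)$, and let $U$ be a finite set with types $z(i)$. We obtain $A\langle u\rangle$ by freely adjoining mutually orthogonal projections $u_i\leq p_{z(i)}$ that are orthogonal to the ranges of all edges. This is a corner of the algebra of the graph with one extra edge from $z(i)$ to a new sink for each $i$. So Remark~\ref{cancel} applies to it, with group $K(E)\oplus\bigoplus_i\Lambda u_i$.

Put $\omega_i=t[w_{z(i)}]$. For a vector $y$ indexed by $U$ we write $y\in J$ if $-n\omega\leq y\leq n\omega$ for some $n$. A matrix is \emph{allowed} if its $(i,j)$ entry is an integer combination of monomials $t^\ell$ for which $E$ has a path of length $\ell$ from $z(i)$ to $z(j)$ beginning with a heavy edge.

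Products of allowed matrices are allowed. For a monomial as above we have $t^\ell[z(j)]\leq\omega_i$, and $[z(j)]$ dominates $u_j$ and every multiple of $\omega_j$. By unperforation it follows that
\begin{equation}\label{small}
\Theta u\in J\qquad\text{and}\qquad-\omega\leq n\Theta y\leq\omega
\end{equation}
for all allowed $\Theta$, all $y\in J$ and all $n\in\N$.

\begin{defi}
A \emph{system} over $E$ is a vector $R\in J$ with positive non-zero entries. We write $R=Tu+b$ with $b\in K(E)^U$. The system is a \emph{splice} if $R\geq\omega$ and $\det(1-T)=1$. The algebra $A[R]$ is obtained from $A\langle u\rangle$ by freely adjoining an equivalence between $u_i$ and a figure of class $R_i$, for each $i$.
\end{defi}

The figure can be chosen as a sum of terms $tZ$ with $Z\leq w_{z(i)}$. Hence $T$ is allowed, and setting $u=0$ shows that $b\in J$. By cancellation, another choice of figure only changes the generators. This and all later changes of generators replace finitely many bisections by others, and leave almost all heavy edges alone. They therefore preserve the gauge action and the diagonal, and they give finitely isomorphic graphs.

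\begin{lem}\label{graphs}
Let $R$ be a system. Then $A[R]$ is the algebra of a graph $E[R]$.
\begin{enumerate}[(i)]
\item If $R$ is a splice, $E[R]$ can be chosen as a graded splice of a block graph of $E$. Every graded splice of $E$ has the form $E[R]$ for a splice $R$.
\item If $T=0$, then $E[R]\sim_+E$.
\end{enumerate}
\end{lem}

\begin{proof}
For a feeder $a$ with path $\mu$ to $z$, put
\[
p_{(a,i)}=s_\mu u_is_\mu^*,\qquad p_{(a,0)}=s_\mu\Big(p_z-\sum_{z(i)=z}u_i\Big)s_\mu^*.
\]
After passing to a block graph, the projections $Z$ in the chosen figures are sums of these projections and of vertices that are not feeders. Let $r_i(v)$ count the occurrences of $v$ in the $i$th figure. Cut the edges of $E$ and the adjoined equivalences by these projections. The defining relations of $A[R]$ then become the Cuntz--Krieger relations of the graph in Definition~\ref{splice}, except that $r_i(v)$ may vanish. Since $[p_{(a,j)}]=t^{|a|}u_j$, the two matrices called $T$ agree. We can arrange $r_i\geq1$ exactly when $R\geq\omega$, which gives (i).

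If $T=0$, we can choose the projections $Z$ in $A$. Then $E[R]$ is an out-split of a block graph to which finitely many edges parallel to heavy edges have been added. Adding such edges does not change the graph.
\end{proof}

We say that $A[R]$ is a \emph{standard extension} of $A$ if each $R_i$ is a multiple of $\omega_i$. It is then the algebra of $E$ with finitely many more heavy edges. The next result is a form of Whitehead's lemma.

\begin{lem}\label{whitehead}
If $R$ is a splice over $E$, there is a splice $R'$ over $E[R]$ such that $A[R][R']$ is a standard extension of $A$.
\end{lem}

\begin{proof}
Write $(1-T)^{-1}=1-T'$. The polynomial matrix $T'$ equals the power series $-T-T^2-\cdots$, so it is allowed. Take new projections $x_i$ and $y_i$ of type $z(i)$, and put
\[
b'=(1-T')(N\omega-b),\qquad H=T'x+b'.
\]
By \eqref{small}, $H\in J$, and $H\geq\omega$ if $N$ is large. We represent $H$ by figures in $A\langle x\rangle$. Let $R'$ be the system $x\cong u\oplus H$, $y\cong H$ over $E[R]$. Its matrix is $\left(\begin{smallmatrix}T'&0\\T'&0\end{smallmatrix}\right)$, so it is a splice.

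The algebra $A[R][R']$ is obtained from $A\langle u,x,y\rangle$ by adjoining equivalences
\[
u\cong R,\qquad x\cong u\oplus H,\qquad y\cong H .
\]
Consider the vector
\[
\widehat R=T(x-H)+b=(Tx+b)-TH
\]
over $A\langle x\rangle$. We have $Tx+b\geq\omega$, so $\widehat R$ is positive by \eqref{small}. Also
\[
\widehat R+H=Tx+b+(1-T)(T'x+b')=N\omega,
\]
since $(1-T)T'=-T$.

Adjoin only $x\cong u\oplus H$ to $A\langle u,x\rangle$. The result is again a corner of a graph algebra, and in it $R$ and $\widehat R$ have the same class. By cancellation we may replace the first equivalence by $u\cong\widehat R$. Composing with this one, we replace the second by $x\cong\widehat R\oplus H$, and so by $x\cong N\omega$, using cancellation in $A\langle x\rangle$.

Now $u$ and $y$ occur only on the left of $u\cong\widehat R$ and $y\cong H$. These two projections with their equivalences amount to the single projection $u+y$ with an equivalence to $\widehat R\oplus H$, that is, to $N\omega$. So the algebra is $A$ with $x\cong N\omega$ and $u+y\cong N\omega$ adjoined.
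\end{proof}

\begin{thm}\label{invariance}
If $F$ is a graded splice of $E$, then $E\sim_{111}F$.
\end{thm}

\begin{proof}
Put $A_0=C^*(E)$ and $A_1=C^*(F)$. Repeated use of Lemma~\ref{whitehead} gives graph algebras $A_0\subseteq A_1\subseteq A_2\subseteq\cdots$ in which $A_{n+2}$ is a standard extension of $A_n$. The inclusions are unital and respect gauge actions and diagonals, and the projections $w_z$ are the same throughout. The limit of the even terms is therefore the algebra of $E$ with countably many edges added parallel to heavy edges, and that graph is isomorphic to $E$. In the same way the limit of the odd terms is $C^*(F)$. The two limits coincide, with their gauge actions and diagonals.
\end{proof}

We will also need to translate the projections $u_i$. For $c\in K(E)^U$, let $\theta_c$ be the substitution $u\mapsto u-c$.

\begin{lem}\label{translate}
Let $R$ be a system, and let $c\in K(E)^U$ satisfy $0\leq c\in J$ and $\theta_cR\geq0$. Then $E[R]\sim_+E[\theta_cR+c]$. The two systems have the same matrix.
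\end{lem}

\begin{proof}
Adjoin to $A[R]$ projections $s_i$ of type $z(i)$ with $s_i\cong c_i$, putting $s_i=0$ if $c_i=0$. By Lemma~\ref{graphs}(ii) this does not change the $\sim_+$-class. Let $u'=u+s$. In $A\langle u,s\rangle$ with only $s\cong c$ adjoined, $R$ has the same class as the figure $(\theta_cR)(u')$ of $A\langle u'\rangle$. So we may replace $u\cong R$ by $u\cong(\theta_cR)(u')$. As in the proof of Lemma~\ref{whitehead}, this equivalence and $s\cong c$ combine into $u'\cong(\theta_cR)(u')\oplus c$. Now use Corollary~\ref{finiso}.
\end{proof}

\section{Moves on matrices}

We now construct an invariant of $\sim_-$. Fix $m\geq2$, put $B=\Z[t]/(t^m)$, and write a bar for reduction modulo $t^m$. We use the following facts. Every matrix in $\SL_n(\Z[t])$ is stably a product of elementary matrices $e_{vw}(a)$, and $K_2(\Z[t])=K_2(\Z)$ \cite{Wei}. The kernel of the split surjection $K_2(B)\to K_2(\Z)$ has order $m!$ \cite{GR,AGH}. Hence
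\[
\mathsf K_m=K_2(B)/\operatorname{im}K_2(\Z[t])
\]
has order $m!$. The Steinberg generators are denoted $x_{vw}(a)$.

\begin{defi}
A \emph{pattern} is a nilpotent subring $\fn\subseteq M_n(B)$ that is the direct sum of its groups of entries $\fn_{vw}$, and such that for all $v,w$ one of $\fn_{vw}$ and $\fn_{wv}$ is zero.
\end{defi}

Consider a graph whose edges have lengths $0$ or $1$ and whose closed paths all have length at least $2m$. It determines a pattern: let $\fn_{vw}$ be spanned by the $t^\ell$ for which there is a non-empty path of length $\ell$ from $v$ to $w$.

\begin{lem}
For a pattern $\fn$, the subgroup $\St(\fn)\subseteq\St(B)$ generated by the $x_{vw}(a)$, $a\in\fn_{vw}$, maps isomorphically onto $1+\fn$.
\end{lem}

\begin{proof}
No two generators are in opposite positions, so the Steinberg relations give $[\St(\fn),\St(\fn^k)]\subseteq\St(\fn^{k+1})$. Modulo $\St(\fn^{k+1})$, an element of $\St(\fn^k)$ is thus a product of one $x_{vw}(a_{vw})$ for each position. Its image is $1+(a_{vw})$ modulo $\fn^{k+1}$. The claim follows by descending induction on $k$.
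\end{proof}

Let $M\in\SL_n(\Z[t])$ with $\overline M\in1+\fn$ for some pattern $\fn$. Lift $M$ to $\St(\Z[t])$, reduce to $\St(B)$, and divide by the lift of $\overline M$ in $\St(\fn)$. This defines
\[
\kappa(M)\in\mathsf K_m .
\]
It does not depend on $\fn$, since an intersection of patterns is a pattern. It is unchanged when $M$ is multiplied on either side by $e_{vw}(a)$ with $\bar a\in\fn_{vw}$. In particular, if $M_{yy}=1$, then $\kappa$ is unchanged by \emph{eliminating} $y$, that is, by passing to the Schur complement of this entry.

Let $\mathfrak G$ be the class of graphs $G$ with the following three properties.
\begin{itemize}
\item There is exactly one singular vertex $z$.
\item There is no closed path shorter than $2m$.
\item The quotient of $\Z[t]^{G^0}$ by the regular rows of $1-tA_G$ is free of rank one.
\end{itemize}
A \emph{completion} is a matrix in $\SL(\Z[t])$ obtained from the regular rows by adding a row for $z$.

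\begin{lem}\label{completion}
Each $G\in\mathfrak G$ has a completion $M$ whose row $z$ is congruent to the unit vector $e_z$ modulo $t^m$. If $M'$ is any completion such that $\overline M$ and $\overline{M'}$ lie in $1+\fn$ for one pattern $\fn$, then $\kappa(M')=\kappa(M)$.
\end{lem}

\begin{proof}
Completions exist by the third property. The block of $1-tA_G$ given by the regular vertices has determinant $1$ modulo $t^m$, as there are no short closed paths. So by subtracting regular rows we can make row $z$ congruent to a multiple of $e_z$, and the multiple is $\det M=1$.

The matrix $M'M^{-1}$ has determinant $1$ and differs from the identity only in row $z$. It is therefore a product of matrices $e_{zw}(a_w)$. Its reduction lies in $1+\fn$, so $\bar a_w\in\fn_{zw}$.
\end{proof}

For $M$ as in the lemma, $\overline M-1$ lies in the pattern of $G$. We put $\kappa(G)=\kappa(M)$.

\begin{prop}\label{kappa}
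If $G\in\mathfrak G$ and $G\sim_-G'$, then $G'\in\mathfrak G$ and $\kappa(G')=\kappa(G)$.
\end{prop}

\begin{proof}
A splitting changes neither the number of singular vertices nor the lengths of closed paths. It does not change the quotient module either: use $e_v=\sum_ie_{v^i}$ for \mO{} and $e_v=e_{v^i}$ for \mIm. So $\mathfrak G$ is closed under $\sim_-$, and we may assume that $G'$ arises by splitting $v$ into $v^1,\dots,v^k$. Let $M=1-N$ be a completion as in Lemma~\ref{completion}. We define a matrix $\widehat M$ indexed by $G^0\cup\{v^1,\dots,v^k\}$.

For \mO, write row $v$ of $N$ as $N_1+\dots+N_k$. Here $N_i$ is $t$ times the row of the $i$th set of edges if that set is finite, and the infinite set, if any, gets the remainder. Give $v$ the row $e_v-\sum_ie_{v^i}$, give $v^i$ the row $e_{v^i}-N_i$, and keep the other rows of $M$.

For \mIm, move the entries in column $v$ of $N$ to the columns $v^i$ according to the partition, putting the entry of row $z$ in column $v^1$. Give $v^i$ the row $e_{v^i}-e_v$.

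In both cases $\widehat M-1$ reduces into the pattern of an auxiliary graph. For \mO, this graph has edges $v\to v^i$ of length zero, and every $v^i$ emits all the edges of $v$. For \mIm, it has edges $v^i\to v$ of length zero, and every $v^i$ receives all the edges of $v$. Its closed paths have the same lengths as those of $G$.

The diagonal entries of $\widehat M$ at $v$ and the $v^i$ equal $1$. Eliminating the $v^i$ gives $M$. Eliminating $v$ gives a completion for $G'$, and the auxiliary pattern contains the pattern of $G'$. By Lemma~\ref{completion}, $\kappa(G')=\kappa(\widehat M)=\kappa(G)$.
\end{proof}

\begin{lem}\label{compute}
If $L\geq2m$, the graph $F_T$ of Example~\ref{family} lies in $\mathfrak G$, and $\kappa(F_T)=\kappa(1-T)$.
\end{lem}

\begin{proof}
Eliminate the vertices $(n,i)$ with $n>0$. The remaining regular rows are
\[
e_i-\sum_{j\in U}(c+T_{ij})e_j-ce_0,\qquad c=C(t^L+\dots+t^D).
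\]
Let $g$ be the identity matrix with row $0$ replaced by $e_0+\sum_je_j$. The matrix
\[
M=g^{-1}\begin{pmatrix}1&0\\-c\mathbf 1&1-T\end{pmatrix}g
\]
has these regular rows and determinant $1$, and $\overline M=1$. So $F_T\in\mathfrak G$ and $\kappa(F_T)=\kappa(M)$. As $K_2(B)$ is central in $\St(B)$, conjugation by $g$ does not change $\kappa$. Eliminating $0$ leaves $1-T$.
\end{proof}

\begin{lem}\label{onto}
For every $L\geq m$, each element of $\mathsf K_m$ equals $\kappa(M)$ for some $M\in\SL_n(\Z[t])$ with $M\equiv1$ modulo $t^L$.
\end{lem}

\begin{proof}
Lifting an element of $K_2(B)$ to $\St(\Z[t])$ gives a suitable $M$ for $L=m$. Suppose $M\equiv1+t^kY$ modulo $t^{k+1}$, with $k\geq m$ and $Y$ an integer matrix. Then $Y$ has trace zero, so it is an integer combination of off-diagonal matrix units and their conjugates by elementary integer matrices. Multiplying $M$ by the corresponding conjugates of matrices $e_{vw}(\pm t^k)$ makes it congruent to $1$ modulo $t^{k+1}$. These factors have lifts that are trivial in $\St(B)$, so $\kappa(M)$ is unchanged.
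\end{proof}

\section{Reduction to a single splice}

The aim of this section is to prove the following.

\begin{prop}\label{reduction}
If $E\sim_{111}F$, then $F\sim_+E[R]$ for some splice $R$ over $E$.
\end{prop}

The difficulty is that the isomorphism need not match any finite piece of $E$ with a finite piece of $F$. We therefore take a large finite piece of $F$ and describe it in terms of $E$.

Identify the two groupoids with one graded groupoid $\cG$ on a space $X$. The singular vertices are the points of length zero, so they correspond. The symbols $\sigma$, $Q_n$, $w_z$ refer to $E$, and $\sigma'$, $w'_z$ refer to $F$. Unless we say otherwise, edges and paths are those of $E$.

The saturation of $w_z$ consists of the points $y$ such that arrows $(x,1,y)$ exist with $x$ arbitrarily close to $z$. So it equals the saturation of $w'_z$. Call it $\Omega_z$. Choose a finite set $S'$ of edges of $F$ that contains the light ones and at least one edge parallel to each heavy one. Take it so large that the following can be written using only $S'$: the vertices of $E$, the light edges of $E$, and finitely many bisections of degree zero that move $w'_z$ piecewise into $w_z$, for each $z$. Put $X'=X_{S'}\subseteq X$.

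These bisections preserve $X'$. In particular $X'$ is invariant under adding and deleting light edges at the front. It is closed and meets every vertex of $E$, so it contains every boundary path made of light edges. Replacing edges of $F$ by parallel edges in $S'$ shows that
\begin{equation}\label{sat}
\text{in $X'$, both $w_z\cap X'$ and $w'_z\cap X'$ have saturation $\Omega_z\cap X'$.}
\end{equation}

\begin{lem}\label{subshift}
There is a compact set $Y\supseteq X'$ with $\sigma Y\subseteq Y$ that is a finite union of translates of $X'$ by compact open bisections of degree zero. Partition $Y$ into \emph{atoms} according to the first $n$ edges. For large $n$:
\begin{enumerate}[(i)]
\item there are finitely many atoms, and $X'$ is a union of atoms,
\item $\sigma$ maps each atom in its domain bijectively onto a union of atoms,
\item each atom outside $X'$ has a heavy edge among its first $n$ edges.
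\end{enumerate}
\end{lem}

\begin{proof}
For each $j$, the set $\{x\in X'\mid|x|\geq j\}$ is compact. So there is a $k$ with $\sigma x\,Q_k\,\sigma'x$ for all non-singular $x\in X'$, and by induction $\sigma^jx\,Q_k\,\sigma'^jx$. Thus edge number $j+k+1$ of $x$ is edge number $k+1$ of $\sigma'^jx\in X'$. By the same compactness, only finitely many edges occur in each given position. Hence only finitely many edges occur in $X'$ at all.

Let $Y$ consist of the boundary paths made of these edges that are $Q_k$-related to a point of $X'$. It is a finite union of translates of $X'$. If $y\,Q_k\,x$ with $x\in X'$, then $\sigma y\,Q_k\,\sigma'x$, so $\sigma Y\subseteq Y$.

For any compact open bisection $g$, the set $X'\cap g(X')$ is clopen in $X'$. This is clear when $g$ is written as $\nu x\mapsto\mu x$ with paths $\mu,\nu$ of $F$. It follows that $X'$ and all the sets $Y\cap g(Y)$ are clopen in $Y$. The first statement gives (i). The second, with $g$ the deletion of an edge, gives (ii). Finally, the compact set $Y\setminus X'$ contains no boundary path made of light edges, which gives (iii).
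\end{proof}

Fix such an $n$. Let $C_i$, $i\in U$, be the atoms that begin with a heavy edge $f_i$, and put $z(i)=s(f_i)$. By Lemma~\ref{subshift} there are finite decompositions
\begin{equation}\label{expand}
C_i=\bigsqcup f_i\,\alpha\,C'.
\end{equation}
Here each $\alpha$ is a path of light edges, possibly empty. Each $C'$ is an atom $C_j$, a singular vertex $\{z\}$, or the set $p_v\cap X'$ for a vertex $v$.

Define $R_i$ as the sum, over the terms of \eqref{expand}, of $t^{1+|\alpha|}$ times $u_j$, $q_z$ or $[v]$ respectively, where
\[
q_z=[z]-\sum_{e\text{ light},\ s(e)=z}t[r(e)]-\sum_{C_j\subseteq X',\ z(j)=z}u_j .
\]
Since $r(f_i)\in W(z(i))$, this is a system over $E$. Write $R=Pu+r$, where $Pu$ collects the terms of the first kind. The matrix $P$ is allowed and has non-negative coefficients.

\begin{lem}\label{system}
We have $F\sim_+E[R]$, and the matrix $T$ of $R$ satisfies $\det(1-T)=1$.
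\end{lem}

\begin{proof}
Let $F^\sharp$ be $F_{S'}$ decorated by the sets $w_z\cap X'$. By \eqref{sat} and Proposition~\ref{finite}, $F\sim_+F^\sharp$.

Suppose $C_i$ lies outside $X'$, and let $z=z(i)$. Each point of $\sigma C_i\subseteq w_z$ is $Q_\infty$-related to a point of $X'$, and hence by \eqref{sat} to a point of $w_z\cap X'$. By compactness, $C_i$ is equivalent in $\cG|_Y$ to a sum of terms $tZ$ with $Z\subseteq w_z\cap X'$. Adjoin to $C^*(F^\sharp)$ a projection $\widehat C_i$ of type $z$ equivalent to this figure. After doing so for all such $i$ we have the algebra of a graph $F^\flat$, and $F^\flat\sim_+F^\sharp$ by Lemma~\ref{graphs}(ii). For $C_i\subseteq X'$ put $\widehat C_i=C_i$.

Restrict the vertices and light edges of $E$ to $X'$. Together with the edges coming from the decoration, they form a Cuntz--Krieger $E$-family in $C^*(F^\flat)$. The $\widehat C_i\leq p_{z(i)}$ are orthogonal to each other and to the ranges of the edges in this family, and \eqref{expand} gives equivalences $\widehat C_i\cong R_i$. We get a graded homomorphism $A[R]\to C^*(F^\flat)$ sending bisections to bisections. It is injective by the gauge-invariant uniqueness theorem.

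The light edges and \eqref{expand} describe the first return map of $\sigma$ to $X'\cup\bigcup_iC_i$. Itineraries under this map separate points, so its branches generate all compact open bisections of $\cG$ over this set. Thus the homomorphism maps a finite piece of $E[R]$ onto a finite piece of $F^\flat$, and it preserves the $w_z$. By Corollary~\ref{finiso}, $E[R]\sim_+F^\flat$.

The induced map $K(E)\to K(E[R])\cong K(F^\flat)\cong K(F)$ is the one given by the original isomorphism, so it is onto. Its cokernel is presented by $1-T$. Hence $\det(1-T)$ is a unit of $\Lambda$, and its constant term is $1$.
\end{proof}

It remains to arrange $R\geq\omega$. Let $\cC$ be the monoid generated by the positive elements of $K(E)$ and by the shifts of the classes
\[
[z]-\sum_{e\in D}t[r(e)]-\sum_{j\in I}u_j ,
\]
where $D$ is a finite set of edges leaving $z$ and $I$ is a set of indices of type $z$. The entries of $r$ lie in $\cC$.

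\begin{lem}\label{shadow}
There are $N,N'\in\N$ and $0\leq d\in K(E)^U$ such that
\[
P^N\omega\leq d+Pd+\dots+P^{N'}d
\]
and $r-kd$ has entries in $\cC$ for every $k\in\N$.
\end{lem}

\begin{proof}
We first find an $N$ with the following property. If $x\in Y$ begins with a path $\mu$ of length $\ell\geq N$ ending at an infinite emitter $z$, then the atom of $x$ contains a finite path of length $\ell$ ending at $z$.

Write $x=g(x')$, with $x'\in X'$ and $g$ one of the finitely many bisections in Lemma~\ref{subshift}. Let $\ell$ be large, uniformly in $x$ by compactness. Then $\mu$ lies in the range of $g$, and $g^{-1}(\mu)$ shares with $x'$ as many initial edges of $F$ as we wish. Replace its later edges by parallel edges in $S'$. This gives a point of $X'$ close to $x'$, and its image under $g$ is the required path.

A term $t^\ell$ of $(P^N)_{ij}$ comes from a point $x\in C_i$ with $\sigma^\ell x\in C_j$, and $\ell\geq N$. So $C_i$ contains a finite path of length $\ell$ ending at $z(j)$. When we expand $C_i$ repeatedly by \eqref{expand}, this path ends up in a term of $(P^sr)_i$ for some $s$. Hence there are $l\in U$ and $h\in\N$ such that $t^{\ell-h}$ occurs in $(P^s)_{il}$ and $r_l$ has one of the following summands:
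\begin{itemize}
\item $t^hq_{z(j)}$, or
\item $t^{h'}[v]$, where $v$ has a path of length $h-h'$ to $z(j)$.
\end{itemize}
In either case we add $t^h\omega_j$ to $d_l$. Starting from $d=0$ and doing this for all terms gives the inequality. Any multiples of the added classes can be cut out of the summands, by using distinct heavy edges that have not occurred before. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Let $c\in K(E)^U$ with $0\leq c\in J$. Both $\theta_c$ and $\theta_{-c}$ preserve $\cC$, since $c_j$ can be cut out using finitely many heavy edges at $z(j)$. If $r'$ has entries in $\cC$, Lemma~\ref{translate} shows that
\[
E[Pu+r'+Pc]\sim_+E[Pu+\theta_cr'+c].
\]
So we may exchange a summand $Pc$ for $c$, or $c$ for $Pc$. The rest of $r$ stays in $\cC$, its summands from $K(E)$ are unchanged, and so is the matrix $T$.

Write $r=r'+(N'+1)d$ with $r'$ in $\cC$. We have $d\in J$, since $0\leq d\leq R$. The entries of $Pu+r'$ are non-zero, since $r'\geq d$, and they remain so under the exchanges. For $s=0,\dots,N'$, exchange one copy of $d$ for $P^sd$ in $s$ steps. By Lemma~\ref{shadow} we now have a summand $P^N\omega$, which we exchange for $\omega$ in $N$ steps. The resulting system dominates $\omega$. By Lemma~\ref{system} it is a splice, and its graph is $\sim_+$-equivalent to $F$.
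\end{proof}

\section{Geometric classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{main}]
The moves preserve the relations by \cite{ER} and Theorem~\ref{invariance}. If $E\sim_{111}F$, then by Proposition~\ref{reduction} and Lemma~\ref{graphs}(i), $F$ is $\sim_+$-equivalent to a graded splice of a block graph of $E$. This proves (i).

Suppose $E\sim_{011}F$, and identify the stabilized groupoids. The isomorphism preserves lengths. Each of the compact open sets $\partial E$ and $\partial F$ contains exactly one point of length zero from every orbit that has such points, and corresponding points are joined by arrows of degree zero. So
\[
\partial E=V\sqcup C_E,\qquad\partial F=V'\sqcup C_F,
\]
where $V\cong V'$ and neither $C_E$ nor $C_F$ has points of length zero. Consequently $\partial E\oplus C_F\cong\partial F\oplus C_E$.

The set $C_F$ is equivalent to a direct sum of regular vertices in a block graph of $E$. An in-split with one empty set adds a source that is a copy of a given regular vertex. So there is a graph $E'\sim_-E$ whose groupoid is the restriction to $\partial E\oplus C_F$. In the same way there is a graph $F'\sim_-F$ for $\partial F\oplus C_E$. Then $E'\sim_{111}F'$, and (ii) follows from (i).
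\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessary}]
Let $L=2m$. By Lemma~\ref{onto} there are $m!$ matrices $T$ with entries in $t^L\Z[t]$ and $\det(1-T)=1$ for which the values $\kappa(1-T)$ are distinct. Choose $D\geq L$ bounding their degrees. The graphs $F_T$ are graded splices of $E_{L,D}$, so they are all $\sim_{111}$-equivalent by Theorem~\ref{invariance}. By Proposition~\ref{kappa} and Lemma~\ref{compute}, no two are $\sim_-$-equivalent.
\end{proof}

The original conjectures survive for a large class of graphs, which includes all finite graphs, with or without sinks.

\begin{cor}
Suppose that no heavy edge of $E$ lies on a closed path. Then $E\sim_{111}F$ implies $E\sim_+F$, and $E\sim_{011}F$ implies $E\sim_-F$.
\end{cor}

\begin{proof}
In any system over $E$, the entry $R_i$ involves $u_j$ only if $z(j)$ can be reached from $W(z(i))$. By assumption this relation between infinite emitters is a strict partial order. So the $u_i$ can be adjoined one at a time, each with matrix zero. Lemma~\ref{graphs}(ii) gives $E[R]\sim_+E$, and the first claim follows from Proposition~\ref{reduction}. The hypothesis passes to the graph $E'$ in the proof of Theorem~\ref{main}(ii), which gives the second.
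\end{proof}

\begin{rema}
One cannot bound the degree of the matrix $T$ in \mG. For a graph with one infinite emitter and no closed path shorter than $L$, every non-zero $T$ has degree at least $L$, and all four moves preserve this class of graphs. So if the degree were bounded, Theorem~\ref{necessary} would still give counterexamples for large $m$. This is in contrast with the Cuntz splice, where one fixed graph is enough.
\end{rema}

\end{document}
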